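\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ff}{\mathcal F}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\cc}{\mathcal C}
\newcommand{\sss}{\mathcal S}
\newcommand{\pp}{\mathcal P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Intersecting families with covering number $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the maximum size of an intersecting family of $k$-subsets of $[n]$ with covering number at least $4$, for every $n>2k$ and every $k$ above an absolute constant. Frankl, Ota and Tokushige solved this problem for $n>n_0(k)$. Their family turns out to be the unique extremal one for all $n\ge 3k-2$, and there are three further regimes below this threshold. We also show that, for any fixed covering number, large $k$ and all $n>2k$, all but boundedly many sets of an extremal family share a point.
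\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, denote by $\binom Xk$ the family of $k$-subsets of $X$, and put $\binom ab=0$ for $a<b$. A family is {\it intersecting} if no two of its members are disjoint. A {\it cover} of $\ff$ is a set that meets all its members, and the {\it covering number} $\tau(\ff)$ is the least size of a cover. Let $c(n,k,t)$ be the maximum size of an intersecting $\ff\subset\binom{[n]}k$ with $\tau(\ff)\ge t$.

The theorems of Erd\H os, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM} give $c(n,k,1)$ and $c(n,k,2)$ for $n>2k$. Both were strengthened by Frankl \cite{F87}. Let $\Delta(\ff)$ be the maximum degree of $\ff$ and $\gamma(\ff)=|\ff|-\Delta(\ff)$ its {\it diversity}. The following form of Frankl's theorem, due to Kupavskii and Zakharov, is the only external result that we use.

\begin{thm}[\cite{KZ}]\label{kz}
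Let $n>2k$ and $3\le u\le k$. If $\ff\subset\binom{[n]}k$ is intersecting and $\gamma(\ff)\ge\binom{n-u-1}{k-u}$, then
$$|\ff|\le\binom{n-1}{k-1}+\binom{n-u-1}{k-u}-\binom{n-u-1}{k-1}.$$
\end{thm}

Frankl \cite{F80} found $c(n,k,3)$ for $n>n_0(k)$. His answer holds for all $n>2k$. This was proved by Kupavskii \cite{Kup} for $k\ge100$, independently by Frankl and Wang \cite{FW1} for $k\ge7$, and in \cite{FW2} for $k=4,5,6$. Zhang \cite{Zh} has since determined the second largest size of a maximal family.

For larger covering numbers, exact results have required $n$ to be much larger than $k$. Frankl, Ota and Tokushige \cite{FOT1} found $c(n,k,4)$ for $k\ge9$ and $n>n_0(k)$, and Frankl and Wang \cite{FW5} found $c(n,k,5)$ for $k\ge69$ and $n\ge5k^6$. Kupavskii \cite{Kup} suggested that the result of \cite{FOT1} might extend to much smaller $n$. We determine $c(n,k,4)$ in the whole range $n>2k$ for large $k$. In contrast to the case of covering number $3$, the extremal construction changes with $n$.

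Let us define the relevant families. For $\hh\subset\binom{[2,n]}k$ put
$$\ff_\hh=\hh\cup\Big\{F\in\tbinom{[n]}k:\ 1\in F,\ F\text{ is a cover of }\hh\Big\}.$$
Throughout the paper,
$$s=3k+1-n,\qquad N_j=\binom{n-k-1-j}{k-1}.$$
Let $d_1,d_2,d_3$ be positive integers with $2d_i+d_{i+1}\le k$ (indices modulo $3$) and $d_1+d_2+d_3\ge s$. Take pairwise disjoint sets $X_i\subset[2,n]$ of sizes $k-d_i$, take disjoint $d_i$-sets $Y_i,Y_i'\subset X_{i+1}$, and put
$$\sss(d_1,d_2,d_3)=\{X_i\cup Y_i,\ X_i\cup Y'_i:\ i\in[3]\}.$$
The family of \cite{FOT1} is $\ff_{\sss(1,1,1)}$, and it exists precisely when $n\ge3k-2$. For $5\le s\le k/2$, let $\pp$ consist of five $k$-sets $A_1,\ldots,A_5$, no three with a common point, such that
$$|A_1\cap A_2|=k-3,\qquad|A_3\cap A_4|=k-s-1,\qquad|A_3\cap A_5|=|A_4\cap A_5|=s-1,$$
and the other six intersections have size $1$. Their union has $n-1$ points, and we identify it with $[2,n]$.

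\begin{thm}\label{main}
There is an absolute constant $k_0$ such that the following holds for $k\ge k_0$.
\begin{itemize}
\item[(i)] If $n\ge3k-2$, then
\begin{align*}
c(n,k,4)={}&\binom{n-1}{k-1}-3\binom{n-k}{k-1}+3\binom{n-2k+1}{k-1}-\binom{n-3k+2}{k-1}\\
&+3\binom{n-k-2}{k-3}-3\binom{n-2k-1}{k-3}+6.
\end{align*}
\item[(ii)] If $n=3k-3$, then $c(n,k,4)=\binom{n-1}{k-1}-6N_0+2N_1+N_2+6$.
\item[(iii)] If $\frac52k+1\le n\le3k-4$, then $c(n,k,4)=\binom{n-1}{k-1}-5N_0+N_3+N_{s+1}+7$.
\item[(iv)] If $2k<n<\frac52k+1$, then $c(n,k,4)=\binom{n-1}{k-1}-6N_0+N_{a_1}+N_{a_2}+N_{a_3}+6$, where
$$a_1=\max\Big\{1,\Big\lceil\frac{9k-4n+4}3\Big\rceil\Big\},\quad a_2=\max\Big\{1,\Big\lceil\frac{5k-2n+2-a_1}2\Big\rceil\Big\},$$
and $a_3=s-a_1-a_2$.
\end{itemize}
In {\rm(i)--(iii)} the extremal family is unique up to isomorphism. It is $\ff_\hh$ with $\hh=\sss(1,1,1)$, $\sss(1,1,2)$ and $\pp$, respectively. In {\rm(iv)} one may take $\hh=\sss(a_1,a_2,a_3)$ if $n\ge2k+2$.
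\end{thm}

For instance, $c(n,k,4)=\binom{n-1}{k-1}-6\binom{n-k-1}{k-1}+6$ when $2k<n\le15k/7$.

The first half of the proof works for any fixed covering number. Call the intersection of all members of a $k$-uniform family its {\it core}. If the core has size $k-d$, call $d$ the {\it defect} of the family.

\begin{thm}\label{gen}
For each $t\ge2$ there is $M$ with the following property. If $k\ge M$ and $n>2k$, then every largest intersecting $\ff\subset\binom{[n]}k$ with $\tau(\ff)\ge t+1$ is isomorphic to some $\ff_\hh$ with $|\hh|\le M$. If moreover $n\ge Mk$, then $\hh$ splits into $t$ subfamilies with pairwise disjoint cores, whose defects sum to at most $\binom t2$.
\end{thm}

\noindent{\bf Remark.} We do not compute $k_0$ or $M$, and we do not classify the extremal families in (iv). For covering number $5$ or more, Theorem~\ref{gen} reduces the problem to optimizing the Venn diagram of boundedly many sets, which we do not carry out.

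\section{Proofs of Theorems \ref{main} and \ref{gen}}

\subsection{Outline of the approach}
As in \cite{Kup}, we use Theorem~\ref{kz} to rule out large diversity, and then study the family $\hh$ of sets avoiding a point of maximum degree. The next steps differ from \cite{Kup} and use no shifting or switching. We show that $\hh$ splits into boundedly many subfamilies with large cores, and then that their defects are bounded. This gives Theorem~\ref{gen}. For $n>n_0(k)$, the related problem of counting minimum covers is studied in \cite{FOT1,FOT2}.

For covering number $4$, asymptotic counting then identifies $\hh$ when $n\ge3k-3$, and shows that $\hh$ has five or six members otherwise. The remaining differences can be far smaller than the error terms, so we finish with exact inequalities for five and six sets.

\subsection{Preliminaries}
Fix $t\ge2$ and let $k$ be large. Put $V=[2,n]$ and $m=n-1$. The letter $G$ always denotes a $(k-1)$-subset of $V$. For $\hh\subset\binom Vk$, let $T(\hh)$ be the number of $G$ that cover $\hh$, and $L(\hh)$ the number that do not. Then
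$$|\ff_\hh|=T(\hh)+|\hh|=\binom m{k-1}-L(\hh)+|\hh|.$$
Call $\hh$ {\it admissible} if it is intersecting and $\tau(\hh)\ge t$. If $\hh$ is admissible and $|\hh|<k$, then $\ff_\hh$ is intersecting and $\tau(\ff_\hh)\ge t+1$. Indeed, a $t$-set containing $1$ misses a member of $\hh$, and a $t$-subset of $V$ misses some $G$ that covers $\hh$. Conversely, let $\ff$ be a largest intersecting family with $\tau(\ff)\ge t+1$, and let $1$ have maximum degree. Then $\hh=\{F\in\ff:1\notin F\}$ is admissible, $|\hh|=\gamma(\ff)$, and $\ff=\ff_\hh$.

The {\it distance} between two $k$-sets is $d(A,B)=|A\setminus B|$. The {\it residues} of a family are its members with the core removed. Put
$$p=\frac{k-1}{m-k},\qquad q=1-p.$$
Exactly $N_j$ sets $G$ avoid a given $(k+j)$-subset of $V$. We have $N_{j+1}=\big(1-\frac{k-1}{m-k-j}\big)N_j$ when $N_j>0$, so $N_{j+1}\le qN_j$ for $j\ge0$. Bonferroni's inequality gives
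\begin{equation}\label{bonf}
L(\hh)\ge|\hh|N_0-\sum_{\{A,B\}\subset\hh}N_{d(A,B)}.
\end{equation}

We use the standard branching argument, which goes back to \cite{EL}.
\begin{itemize}
\item[(B)] Let $\cc\subset\binom{[n]}l$ consist of covers of a $k$-uniform family $\mathcal A$, and let $j\le i\le l$. Suppose that no subset of size less than $i$ of a member of $\cc$ covers $\mathcal A$. Then each $j$-set lies in at most $k^{i-j}\binom{n-i}{l-i}$ members of $\cc$.
\end{itemize}
To see this, extend the $j$-set $i-j$ times, each time by a point of a member of $\mathcal A$ that it misses.

To {\it scan} a set is to test its untested points, in increasing order, until a point of $G$ is found. A similar count by first points is used in \cite{Kup}. Let $f(b_1,\ldots,b_t)$ be the number of $G$ that meet each of $t$ given disjoint subsets of $V$ of sizes $b_1,\ldots,b_t$. Scanning these sets in turn gives
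\begin{equation}\label{fsum}
f(b_1,\ldots,b_t)=\sum_{i_1\in[b_1],\ldots,i_t\in[b_t]}\binom{m-i_1-\dots-i_t}{k-1-t}.
\end{equation}

We need two admissible families for comparison. First, split $2k$ points of $V$ into $4t$ nearly equal blocks. For each choice of $t-1$ blocks, pick a $k$-subset of the union of the other blocks, never picking two complementary sets. This gives an admissible family with at most $h_0=\binom{4t}{t-1}$ members. Hence
\begin{equation}\label{base}
c(n,k,t+1)\ge\binom m{k-1}-h_0N_0.
\end{equation}
The second family is a variant of a construction in \cite{EL}. For $m\ge tk$, take disjoint sets $X_1,\ldots,X_t$ with $|X_i|=k-i+1$. Let $\mathcal E$ consist of $X_1$ and, for each $i\ge2$, of $t$ sets $X_i\cup Y$, where the sets $Y$ are pairwise disjoint and have one point in each of $X_1,\ldots,X_{i-1}$. Any $t-1$ points miss some $X_i$ and one of its sets $Y$, so $\mathcal E$ is admissible. Its $t$ defects sum to $\binom t2$, and
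\begin{equation}\label{base2}
T(\mathcal E)\ge f(k-t,\ldots,k-t),\qquad L(\mathcal E)\le tN_{-t}.
\end{equation}

\subsection{Proof of Theorem~\ref{gen}}
Consider any sequence of extremal families $\ff=\ff_\hh$ as above, with $k\to\infty$. It suffices to show that along a subsequence $|\hh|=O(1)$ and, if $p\to0$, that $\hh$ splits as stated. We pass to subsequences freely, and implied constants may depend on the sequence. In particular, we assume that $m/k$ and $kp$ have limits in $[0,\infty]$.

Suppose first that $m/k\to2$. Then $q\to0$, $N_{-1}/N_0\to\infty$ and $n-k\le N_0+1$. Theorem~\ref{kz} with $u=k-1$, together with \eqref{base}, gives $|\hh|<n-k$. If $|\hh|\ge h_0+2$, then \eqref{bonf} for $h_0+2$ members gives $L(\hh)-|\hh|\ge(h_0+1-o(1))N_0$, contrary to \eqref{base}. So $|\hh|=O(1)$.

For the rest of this subsection $\lim m/k>2$, so $p$ is bounded away from $1$.

\begin{lem}\label{small}
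For each fixed $j$ we have $|\hh|=o(p^jN_0)$.
\end{lem}
\begin{proof}
Let $kp\to\infty$. Put $y=m/k$ and $i=\lceil\eta k\rceil$. If $\eta>0$ is a small enough constant, then
$$\binom mi\le(ey/\eta)^{2\eta k}\le(y-1)^{k/2}\le p^{-k/2}=o(p^jN_0),$$
because $N_0\ge p^{-(k-1)}$. Also $N_{-i}/N_0\ge(1+\frac{k-1}m)^i\to\infty$. So Theorem~\ref{kz} with $u=k-i$ and \eqref{base} give $|\hh|<\binom mi$.

Now let $kp=O(1)$. Then
\begin{equation}\label{theta}
\binom{m-w}{k-1-i}=\Theta(p^iN_0)\quad\text{for fixed $i$ and $w=O(k)$}.
\end{equation}
By \eqref{fsum} and \eqref{base2}, $|\ff|=\Omega((kp)^tN_0)$.

Suppose that $kp\ge k^{-1/t}$, so that $p=o((kp)^t)$. Fix $u\ge3$. The upper bound in Theorem~\ref{kz} is $O(pN_0)=o(|\ff|)$. Hence $|\hh|<\binom{m-u}{k-u}=O(p^{u-1}N_0)$, and $u$ is arbitrary.

Suppose that $kp<k^{-1/t}$, so that $kp<p^{1/(t+1)}$. Fix $i$. If some $K\subset V$ with $|K|<i$ covered $\ff$, then every member containing $1$ would contain a pair $\{1,x\}$ with $x\in K$. By (B) and $\tau(\ff)\ge t+1$ we would get
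$$|\ff|\le i\Delta(\ff)\le i^2k^{t-1}\binom{n-t-1}{k-t-1}=O(k^{t-1}p^tN_0),$$
a contradiction. So (B) applies to $\cc=\hh$ and $\mathcal A=\ff$. It gives $|\hh|\le k^i\binom{n-i}{k-i}=O(p^{i/(t+1)-1}N_0)$, and $i$ is arbitrary.
\end{proof}

Put $R=\min\{k,1/p\}$.

\begin{lem}\label{cores}
If $\lim p>0$, then $\hh$ splits into $O(1)$ subfamilies with defects $O(1)$. If $p\to0$, then $\hh$ splits into $t$ subfamilies with pairwise disjoint cores and defects $o(R)$.
\end{lem}
\begin{proof}
We denote the subfamilies by $\hh_i$, their cores by $X_i$ and their defects by $d_i$. Note that if there are at most $t$ subfamilies and the cores are non-empty, then $\tau(\hh)\ge t$ forces exactly $t$ subfamilies with pairwise disjoint cores.

{\it Case 1: $kp\to\infty$.} By \eqref{base}, \eqref{base2} and Lemma~\ref{small}, we have $L(\hh)\le(h+o(1))N_0$, where $h=t$ if $p\to0$ and $h=h_0$ otherwise. Fix $K$ with $\binom{h+1}2e^{-K}<\frac12$. Take a maximal collection of members $A_1,A_2,\ldots$ at pairwise distances greater than $K/p$. By \eqref{bonf} it has at most $h$ members. Split $\hh$ into subfamilies $\hh_i\ni A_i$ whose members are within distance $j=\lfloor K/p\rfloor$ of $A_i$.

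For $x\in A_i\setminus X_i$, choose $H\in\hh_i$ that avoids $x$. The number of $G$ with $G\cap(A_i\cup H)=\{x\}$ is at least $\binom{m-k-j}{k-2}\ge pN_j=\Omega(pN_0)$. These $G$ meet $A_i$, miss $H$, and are different for different $x$. Thus
$$L(\hh_i)\ge(1+\Omega(pd_i))N_0,$$
and so $d_i=O(1/p)=o(k)$. This proves the first assertion. If $p\to0$, there are $t$ disjoint cores, and only $o(N_0)$ sets $G$ avoid two of them. Hence $\sum_iL(\hh_i)\le(t+o(1))N_0$, which gives $d_i=o(1/p)$.

{\it Case 2: $kp=O(1)$.} Here $R=\Theta(k)$. By \eqref{fsum}, \eqref{base2}, \eqref{theta} and Lemma~\ref{small},
\begin{equation}\label{near}
T(\hh)\ge f(k,\ldots,k)-o(k^tp^tN_0).
\end{equation}
Given a cover $G$, scan a fixed member of $\hh$ to find $x_1$. Then scan a member avoiding $x_1$, chosen by a fixed rule, to find $x_2$. Continue up to $x_t$, each time scanning a member that avoids all points found so far. The numbers $(i_1,\ldots,i_t)\in[k]^t$ of tests in the $t$ rounds determine the run. The number of all $G$ with this run is the corresponding term of \eqref{fsum}. Different runs give different sets $\{x_1,\ldots,x_t\}$.

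If this set is not a cover, then at least $\binom{m-(t+1)k}{k-1-t}=\Omega(p^tN_0)$ of the $G$ with this run are not covers. A vector that corresponds to no run also loses $\Omega(p^tN_0)$ compared with \eqref{fsum}. So \eqref{near} shows that the family $\cc$ of $t$-element covers of $\hh$ has size at least $(1-o(1))k^t$.

By (B), every $j$-set lies in at most $k^{t-j}$ members of $\cc$. In particular $\sum_{C\in\cc}|C\cap H|\le k^t$ for $H\in\hh$, so all but $o(k^t)$ members of $\cc$ meet $H$ exactly once. We now find $A_1,\ldots,A_t\in\hh$ with pairwise intersections of size $o(k)$. Suppose that $A_1,\ldots,A_j$ have been found and $j<t$. All but $o(k^t)$ members of $\cc$ consist of $j$ distinct points $x_i\in A_i$ and $t-j$ points outside $U=A_1\cup\dots\cup A_j$. Some choice of $x_1,\ldots,x_j$ occurs in at least $(1-o(1))k^{t-j}$ of them. Take $A_{j+1}$ avoiding $x_1,\ldots,x_j$. Each of these covers contains a point of $A_{j+1}\setminus U$, and each such point lies in at most $k^{t-j-1}$ of them. So $|A_{j+1}\setminus U|=k-o(k)$, as required.

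It follows that all but $o(k^t)$ tuples in $A_1\times\dots\times A_t$ are covers. Thus $\prod_i|A_i\setminus H|=o(k^t)$ uniformly in $H\in\hh$, and we can split $\hh$ into subfamilies $\hh_i\ni A_i$ whose members are within distance $o(k)$ of $A_i$. If $x\in A_i\setminus X_i$, then some $H\in\hh_i$ avoids $x$ and has only $o(k)$ points in the other $A_j$. So $(1-o(1))k^{t-1}$ tuples with $i$-th entry $x$ are not covers. Hence $d_i=o(k)$.
\end{proof}

For $p\to0$ put $\lambda=1-e^{-kp}$, and note that $\lambda=\Theta(pR)$.

\begin{lem}\label{est}
Let $p\to0$ and fix $j,l$. Let $S,Z\subset V$ be disjoint, with $|S|=j$ and $|Z|=k-o(R)$. Consider the sets $G$ that contain $S$ and avoid $Z$.
\begin{itemize}
\item[(a)] There are $(1+o(1))p^jN_0$ of them.
\item[(b)] Given $l$ sets of size $k-o(k)$, disjoint from each other and from $S\cup Z$, a proportion $(1+o(1))\lambda^l$ of them meet all $l$ sets.
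\item[(c)] A proportion at most $(1+o(1))\lambda^l$ of them cover a given $k$-uniform family with covering number at least $j+l$.
\end{itemize}
\end{lem}
\begin{proof}
Their number is $\binom{m-|Z|-j}{k-1-j}$, which gives (a). Choose one at random and perform $l$ scans. In (b) scan the given sets. In (c) always scan a member that avoids $S$ and the points found so far. At each stage, the unknown part of $G$ is a uniform $(k-O(1))$-subset of $m-O(k)$ points. It meets a given set of $k-o(k)$ of these points with probability $1-e^{-(1+o(1))kp}=(1+o(1))\lambda$, and a subset of such a set with no larger probability.
\end{proof}

Let $p\to0$ and put $D=\sum d_i$. Then $D\ge1$, since $\hh$ is intersecting. Raising the arguments of $f$ one at a time and using Lemma~\ref{est} with $j=1$, we get
$$f(k,\ldots,k)-f(k-d_1,\ldots,k-d_t)=(1+o(1))Dp\lambda^{t-1}N_0.$$
A cover that avoids $X_i$ meets a fixed residue of $\hh_i$ in some point, and also meets a residue avoiding that point. So it contains one of at most $d_i^2$ pairs. By Lemma~\ref{est}(a),(c), there are $O(d_i^2p^2\lambda^{t-2}N_0)$ such covers. Since $d_ip/\lambda=O(d_i/R)=o(1)$, we conclude that
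$$T(\hh)=f(k,\ldots,k)-(1+o(1))Dp\lambda^{t-1}N_0.$$
The same formula holds for $\mathcal E$, with $\binom t2$ in place of $D$. Extremality and Lemma~\ref{small} now give $D\le\binom t2$.

So in all cases $\hh$ is a union of $O(1)$ subfamilies $\hh_i$ of bounded defect. For each $i$ grow a tree of sets, starting from $\emptyset$. If a node $S$ has $|S|<t$ and misses some residue of $\hh_i$, select one such residue $Y$, and give $S$ the children $S\cup\{y\}$, $y\in Y$. Only $O(1)$ residues are selected. A set of fewer than $t$ points that meets all selected residues contains a node that meets all residues of $\hh_i$. So the members with selected residues form an admissible subfamily of $\hh$ of bounded size.

Let $\hh'\subset\hh$ be any admissible subfamily of bounded size $h$, and suppose that there is $H\in\hh\setminus\hh'$. Pick a point outside $H$ in each member of $\hh'$. Counting the $G$ that contain these points and avoid $H$ gives
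$$T(\hh')-T(\hh)\ge\binom{m-k-h}{k-1-h}=(1+o(1))p^hN_0>|\hh|.$$
This contradicts extremality. Hence $|\hh|=O(1)$, and no proper subfamily of $\hh$ is admissible. Theorem~\ref{gen} is proved.\qed

\subsection{Proof of Theorem~\ref{main}}\label{start}
From now on $t=3$. Note that $s=3k-m$.

We first check the constructions. The families $\sss(d_1,d_2,d_3)$ and $\pp$ are intersecting, and two points meet at most four members of $\pp$. Two points covering $\sss(d_1,d_2,d_3)$ would miss some $X_i$. They would then both lie in $Y_i\cup Y_i'\subset X_{i+1}$ and miss $X_{i+2}\cup Y_{i+2}$. So both families are admissible.

A cover of $\sss(1,1,1)$ either meets all three $X_i$, or avoids exactly one $X_i$, contains $Y_i\cup Y_i'$ and meets $X_{i+2}$. This gives the formula in (i). If $d_1+d_2+d_3=s$, then members containing different $X_i$ share at most $s-2$ points, so no $G$ avoids both. This observation, and inclusion--exclusion for $\pp$, give
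$$L(\sss(d_1,d_2,d_3))=6N_0-N_{d_1}-N_{d_2}-N_{d_3},\qquad L(\pp)=5N_0-N_3-N_{s+1}-2.$$

In case (iv) put $r=m-2k$ and $v=k-2r\ge1$. Then $s=k-r$ and
$$a_1=\max\{1,\lceil(k-4r)/3\rceil\},\qquad a_2=\max\{1,\lceil(v-a_1)/2\rceil\}.$$
The condition $2a_3+a_1\le k$ says that $a_1+2a_2\ge v$, which holds. The condition $2a_2+a_3\le k$ says that $a_2\le r+a_1$, which follows from $3a_1\ge k-4r$. The condition $2a_1+a_2\le k$ is clear if $a_1=1$. Otherwise $2a_1+a_2=\lceil(v+3a_1)/2\rceil\le k-3r+1$. So $\sss(a_1,a_2,a_3)$ exists for $r\ge1$.

For $r=0$ all $N_{a_i}$ vanish, and any admissible family of six sets gives the lower bound. Write $k=3a+2j$ with $0\le j\le2$, and start from the $3a$-uniform family $\sss(a,a,a)$ on $6a$ points. Add $j$ groups of four points. Each new point joins one member of each of the three pairs, following the patterns $000,011,101,110$. Every point then lies in three members, and no two of these triples are complementary. So the family is admissible.

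It remains to prove the upper bounds and uniqueness. We again consider a sequence of extremal families $\ff_\hh$ with $k\to\infty$, and prove the assertions along a subsequence. We know that $|\hh|=O(1)$. Any two members share a point, so $|\hh|\ge5$, and
\begin{equation}\label{deg}
\text{every point lies in at most $|\hh|-3$ members of $\hh$.}
\end{equation}

\begin{lem}\label{three}
Let an admissible family split into three subfamilies with pairwise disjoint non-empty cores $X_i$ and defects $d_1\le d_2\le d_3$. Then $d_2\ge1$ and $d_1+d_2+d_3\ge3$. If the defects are $(1,1,1)$, then the family contains a copy of $\sss(1,1,1)$.
\end{lem}
\begin{proof}
Two defects cannot vanish, as the family is intersecting. Let $d_1=0$ and $d_2=1$. The residues of the second subfamily are at least two single points of $X_1$. Each residue of the third meets $X_1$, and either meets $X_2$ or contains all these points. So $d_3\ge2$.

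Let all defects be $1$, and let $S_i$ be the union of the residues of the $i$-th subfamily, so that $|S_i|\ge2$. Let $\{i,j,l\}=[3]$. If $S_i\setminus X_j$ and $S_j\setminus X_i$ are both non-empty, then by the intersecting property both equal the same singleton $\{w\}$. Suppose that this happens. Then $|S_i\setminus X_l|\ge2$, since otherwise $S_i$ consists of $w\in X_l$ and one point of $X_j$, and is a cover. The same observation for the pair $i,l$ now forces $S_l\subset X_i$. Symmetrically $S_l\subset X_j$, a contradiction. So for each pair $i,j$ we have $S_i\subset X_j$ or $S_j\subset X_i$. Each $S_i$ lies in at most one core, so these three inclusions are cyclic.
\end{proof}

\subsection{The case $n/k\to\infty$}
By Theorem~\ref{gen} and Lemma~\ref{three}, $\hh$ splits into $\hh_1,\hh_2,\hh_3$ with defects $(1,1,1)$ or $(0,1,2)$. In the first case $\hh$ is a copy of $\sss(1,1,1)$, because it has no proper admissible subfamily. We exclude the second case.

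Put $E=p^2\lambda N_0$ and $f_0=f(k-1,k-1,k-1)$. By Lemma~\ref{est},
$$T(\sss(1,1,1))=f_0+(3+o(1))E.$$
By inclusion--exclusion, $f_0-f(k,k-1,k-2)$ counts the $G$ that contain two given points, avoid $k-2$ further points and meet a disjoint $(k-1)$-set. So $f_0-(1+o(1))E$ sets $G$ meet all three cores of $\hh$.

No cover avoids $X_1$. A cover that avoids $X_2$ contains two fixed points $x,x'\in X_1$ that are residues of $\hh_2$. By Lemma~\ref{est} there are at most $(1+o(1))E$ such covers.

Each residue of $\hh_3$ is either $\{x,x'\}$ or a pair joining $X_1$ to $X_2$. It covers $\hh_1\cup\hh_2$, so it misses another residue of $\hh_3$. Fix two disjoint residues. A cover that avoids $X_3$ contains one of the four pairs that meet both. Two of these pairs join $X_1$ to $X_2$. Each of those two misses some residue of $\hh_3$, and so accounts for only $O(p^3N_0)=o(E)$ covers. Each of the other two accounts for at most $(1+o(1))E$ covers.

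Altogether $T(\hh)\le f_0+(2+o(1))E$. As $E\to\infty$, this contradicts extremality.

\subsection{The case $n=O(k)$}
From now on $p$ and $q$ denote their limits, so $0\le q<1$. We may assume that $|\hh|$ is constant, and that each distance between members is constant or tends to infinity. Members at bounded distance form a {\it cluster}. Clusters have bounded defects, so there are at least three of them, and if there are exactly three then their cores are disjoint. We may also assume that $s$ is constant or tends to $\pm\infty$, and that the residues of each cluster form a fixed family up to isomorphism.

Define the {\it cost} of a subfamily $\kk$ as $\kappa(\kk)=\lim L(\kk)/N_0$. Cost is additive over clusters, and a single set costs $1$. By extremality, $\kappa(\hh)$ is at most the cost $\theta$ of the relevant construction.

\begin{lem}\label{cost}
Let $\kk$ be a cluster with $h\ge2$ members and defect $d$. Then $\kappa(\kk)\ge1+p+\dots+p^{h-1}$. If $q>0$, then the following also hold.
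\begin{itemize}
\item[(a)] If $h\ge3$ and $d\ge2$, then $\kappa(\kk)\ge3-q-q^{d-1}$. Equality implies that $h=3$ and one member lies in the union of the other two.
\item[(b)] $\kappa(\kk)\ge2-q^d$, with equality exactly when $h=2$.
\item[(c)] If $h\ge4$, $d\ge2$ and $q=1/3$, then $\kappa(\kk)\ge25/9$.
\end{itemize}
\end{lem}
\begin{proof}
Order the members as $H_1,\ldots,H_h$ and classify the $G$ by the first member they miss. This gives $\kappa(\kk)=\sum\pi_j$, where $\pi_j$ is the probability that all the sets $H_i\setminus H_j$, $i<j$, are hit when points are chosen independently with probability $p$. Clearly $\pi_j\ge p^{j-1}>0$.

(a) If the residues are pairwise disjoint, then three members already cost $3-3q^d+q^{2d}$. This exceeds $3-q-q^{d-1}$ by the AM--GM inequality. Otherwise choose $H_1,H_2$ with intersecting residues, and put $\delta_j=|(H_1\cap\dots\cap H_{j-1})\setminus H_j|$ for $j\ge2$. Then $\sum\delta_j=d$, $0<\delta_2<d$ and $\pi_j\ge1-q^{\delta_j}$. As $1-q^x$ is strictly concave,
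$$\kappa(\kk)\ge1+(1-q^{\delta_2})+(1-q^{d-\delta_2})\ge3-q-q^{d-1}.$$
Equality requires that only one $\delta_j$ with $j\ge3$ is positive, and then $h=3$ because all $\pi_j>0$. It also requires $\pi_3=1-q^{\delta_3}$, so one of $H_1\setminus H_3$ and $H_2\setminus H_3$ contains the other.

(b) For $h=2$ the cost is $2-q^d$. For $h\ge3$ use the first assertion if $d=1$, and (a) if $d\ge2$.

(c) If the residues are pairwise disjoint, then four members cost at least $4-6q^2>25/9$ by \eqref{bonf}. Otherwise there are four members and a point $x$ that lies in two or three of them. List first those that contain $x$. Then $\pi_1+\dots+\pi_4\ge1+2p+p^2=25/9$.
\end{proof}

We need one more observation.
\begin{equation}\label{four}
\begin{gathered}
\text{If there are four clusters and three of them are single sets,}\\
\text{then the fourth has defect at least $2$.}
\end{gathered}
\end{equation}
Indeed, each single set avoids the fourth core, since otherwise two points would cover $\hh$. If the defect were $1$, then the point forming a residue would lie in all three single sets. Together with a point of the core it would cover $\hh$.

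\subsubsection*{The range $m\ge5k/2$}
Here the possibilities are as follows.
$$\begin{array}{lll}
s\le3: & q\ge1/2, & \theta=6-3q;\\
s=4: & q=1/2, & \theta=19/4;\\
s\ge5: & 1/3\le q\le1/2,\quad & \theta=5-q^3-\lim q^{s+1}.
\end{array}$$

{\it Suppose that $\hh=\{A_1,\ldots,A_5\}$.} Put $x_{ij}=|A_i\cap A_j|\ge1$. By \eqref{deg},
$$\sum_{j\ne i}x_{ij}\le k\ \text{ for each }i,\qquad\sum_{i<j}x_{ij}\ge5k-m=2k+s.$$
So all distances are at least $3$, and clusters have at most two members. Summing the first inequality over $i\le4$ gives
$$4k\ge(2k+s)+x_{12}+x_{34}+4.$$
Thus the distances of two disjoint pairs of members sum to at least $s+4$.

If $s\le3$, then $\kappa(\hh)\ge5-2q^3>6-3q$, because the difference is $(1-q)(2q^2+2q-1)$. If $s=4$, then $\kappa(\hh)\ge5-q^3-q^5>19/4$. So $s\ge5$. Some distance equals $3$, since otherwise $\kappa(\hh)\ge5-q^4-q^5>\theta$.

Say $x_{12}=k-3$. Then $x_{1i}=x_{2i}=1$ for $i\ge3$. We may assume that $x_{34}\ge x_{35}\ge x_{45}$. Any two of these three numbers sum to at most $k-2$, and all three sum to at least $k+s-3$. Hence $x_{34}\le k-s-1$, and equality forces $\hh\cong\pp$. Otherwise \eqref{bonf} gives
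$$L(\hh)\ge5N_0-N_3-N_{s+2}-2N_j,\qquad j=\max\{s+2,\lceil k/2\rceil\},$$
where we used $N_{k-1}=0$. The ratio $N_{s+2}/N_{s+1}=\frac{k-2s}{2k-2s-1}$ is at most $1/2$, and it is at most $1/3$ if $s>k/4$. If $s\le k/4$, then $N_j=o(N_{s+1})$. In both cases $N_{s+2}+2N_j\le N_{s+1}$, so $L(\hh)>L(\pp)$, a contradiction. Thus $|\hh|=5$ implies $s\ge5$ and $\hh\cong\pp$.

\smallskip
{\it Suppose that $|\hh|\ge6$.} If there are at least four clusters, then $\kappa(\hh)\ge6-2q>\theta$. This follows from the first assertion of Lemma~\ref{cost}, except in the situation of \eqref{four}, where it follows from part (a). So there are three clusters $\hh_i$, with disjoint cores $X_i$ and defects $d_i$. Their sum $D$ is at least $s$, and at least $3$ by Lemma~\ref{three}. In particular $s$ is bounded above, and $q=1/2$ if $s\ge4$. We claim that
\begin{equation}\label{conv}
\kappa(\hh)\ge6-2q-q^{D-2}.
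\end{equation}
If all $d_i\ge1$, this follows from Lemma~\ref{cost}(b) and convexity.

Let $\hh_1=\{X_1\}$, so that $d_2,d_3\ge1$. We show that one of the other clusters has at least three members and defect at least $2$. If not, then by Lemma~\ref{three} we may assume that $|\hh_3|\ge3$, $d_3=1$ and $\hh_2=\{B,B'\}$. The set $B$ avoids $X_3$, since otherwise a point of $B\cap X_3$ and a point of $B'\cap X_1$ would cover $\hh$. The same holds for $B'$. So each residue of $\hh_3$ lies in $X_1\cap B\cap B'=\emptyset$, which is absurd. We may therefore assume that $|\hh_3|\ge3$ and $d_3\ge2$. Then Lemma~\ref{cost} gives $\kappa(\hh)\ge1+(2-q^{d_2})+(3-q-q^{d_3-1})$, which implies \eqref{conv}.

If $s\ge5$, then \eqref{conv} gives $\kappa(\hh)\ge39/8>\theta$. So $s\le4$. Now $\kappa(\hh)\le\theta$ forces $D=\max\{3,s\}$ and equality in all the estimates above.

Suppose that $\hh_1=\{X_1\}$. Equality means that $\hh_2=\{B,B'\}$ and $\hh_3=\{H_1,H_2,H_3\}$ with $H_1\subset H_2\cup H_3$. By \eqref{deg}, the sets $X_1,B,B'$ avoid $X_3$, so all three meet $Y=H_1\setminus X_3$. Again by \eqref{deg}, each point of $Y$ lies in at most one of them. Hence $d_3\ge3$, so $D=s=4$ and $V=X_1\cup X_2\cup X_3$. But a point of $Y\cap B$ lies in none of the cores, a contradiction.

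So each cluster has two members. If $s\le3$, then $\hh\cong\sss(1,1,1)$ by Lemma~\ref{three}. If $s=4$, then the defects are $1,1,2$ and the cores partition $V$. The two residues of a cluster lie in a single core, since otherwise there is a cover of size $2$. If the residues of two clusters lay in the same core, then each would meet both disjoint residues of the other cluster. This needs two defects of at least $2$. So the inclusions are cyclic and $\hh\cong\sss(1,1,2)$. This proves (i)--(iii).

\subsubsection*{The range $m<5k/2$}
Here $q\le1/3$ and $\theta\le6$. By \eqref{deg}, five members would need $5k\le2m$, so $|\hh|\ge6$.

Suppose that $|\hh|\ge7$. With at least five clusters, Lemma~\ref{cost} gives $\kappa(\hh)\ge5+p+p^2>6$. Three disjoint cores do not fit in $V$, so there are four clusters. No point lies in three cores, and the intersection graph of the cores has no two disjoint edges. It is therefore contained in a star or a triangle. A star would give three disjoint cores. So one core is disjoint from the other three, and $m\ge k+3k/2-O(1)$. Thus $q=1/3$, $a_1=1$ and $\theta\le17/3$.

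According as three or more, two, or one of the clusters have several members, Lemma~\ref{cost} and \eqref{four} bound $\kappa(\hh)$ below by
$$1+3\cdot\tfrac53,\qquad2+\tfrac53+\tfrac{19}9,\qquad3+\tfrac{25}9.$$
All three numbers exceed $17/3$. Hence $\hh=\{A_1,\ldots,A_6\}$.

Put $d_{ij}=d(A_i,A_j)$ and $\Sigma=\sum_{i<j}N_{d_{ij}}$. Recall that $m=2k+r$ and $v=k-2r$, and note that $N_j=0$ for $j\ge r+2$. By \eqref{bonf}, it remains to prove that
\begin{equation}\label{goal}
\Sigma\le N_{a_1}+N_{a_2}+N_{a_3}.
\end{equation}

\begin{lem}\label{six}
The following hold for every labelling of the six members.
\begin{itemize}
\item[(a)] $3d_{12}\ge k-4r$.
\item[(b)] $d_{12}+d_{13}\ge\max\{v,3\}$.
\item[(c)] Let $d_{12}=a$, $d_{34}=b$ and $e=k-r-a-b$. Then $\min\{a,b\}+2\max\{a,b\}\ge v$. If $e\ge2$, then $\Sigma\le N_a+N_b+\max\{N_e,5N_{e+1}\}$.
\end{itemize}
\end{lem}
\begin{proof}
We use two facts: no point lies in four members, and if three members have a common point, then the other three do not. Put $X=A_1\cap A_2$.

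(a) Put $w=d_{12}$, so that $|V\setminus X|=k+r+w$. Let $I$ be the set of $i\in[3,6]$ for which $A_i$ meets $X$. If $I=\emptyset$, then $4k\le3(k+r+w)$. If $|I|=1$, then three members avoid $X$ and have no common point, so $3k\le2(k+r+w)$. Both inequalities imply (a).

Let $|I|\ge2$. For $i\in[3,6]$, give $A_i$ weight $1$ if $i\in I$ and weight $2$ otherwise. A point of $X$ receives total weight at most $1$. Any other point misses either two of these four sets or a set of weight $2$. Hence
$$(8-|I|)k\le(k-w)+(6-|I|)(k+r+w),$$
which gives $k\le4r+3w$.

(b) If $A_1\cap A_2\cap A_3=\emptyset$, then $d_{12}+d_{13}\ge k$. Otherwise, a point that lies in exactly $j$ of the sets $A_1\cap A_2$ and $A_1\cap A_3$ lies in at most $2-j$ of $A_4,A_5,A_6$. So $3k\le2m-(k-d_{12})-(k-d_{13})$, that is, $d_{12}+d_{13}\ge v$. If $d_{12}=d_{13}=1$, then $A_1\setminus(A_2\cap A_3)$ has at most two points and meets $A_4,A_5,A_6$. It is then either a single point in four members or a cover of size $2$, and both are impossible.

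(c) If $e\le0$, then $a+b\ge v$ and we are done. Let $e\ge1$. Put $X'=A_3\cap A_4$, which is disjoint from $X$, and $W=V\setminus(X\cup X')$. Then $|W|=k-e$, so $A_5$ and $A_6$ each have at least $e$ points in $X\cup X'$. By symmetry, assume that $A_5$ meets $X$. Then $A_6$ avoids $X'$, so it meets $X$, and so $A_5$ avoids $X'$. The sets $A_5\cap X$ and $A_6\cap X$ are disjoint and have size at least $e$. Thus $2e\le k-a$, that is, $a+2b\ge v$. Also $d_{56}\ge e$.

Let $e\ge2$. Each of $A_3,A_4$ meets each of $A_1,A_2,A_5,A_6$ in at most $a+b$ points. These eight distances are at least $r+e\ge r+2$ and contribute nothing to $\Sigma$. It remains to consider $d_{56}$ and the four distances $d_{15},d_{16},d_{25},d_{26}$, which play symmetric roles.

We have $A_1\setminus A_5\supset A_6\cap X$, so $d_{15}\ge e$. Equality would give $W\subset A_6$, $X\subset A_5\cup A_6$ and $A_1\setminus X\subset A_5\cap W$. Every point of $A_1$ would then lie in three of $A_1,A_2,A_5,A_6$, and $A_1$ would miss $A_3$. So $d_{15}>e$. If also $d_{56}>e$, then the five terms sum to at most $5N_{e+1}$.

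If $d_{56}=e$, then $|A_5\cap X|=|A_6\cap X|=e$ and $W\subset A_5\cap A_6$. Hence
$$d_{15}=(k-a-e)+|A_1\cap X'|=r+b+|A_1\cap X'|.$$
If $b=1$, then the only point of $A_3\setminus X'$ lies in $A_5$ and $A_6$, hence not in $A_1$, and so $A_1$ meets $X'$. Thus $d_{15}\ge r+2$ in any case, and the five terms sum to $N_e$.
\end{proof}

We now prove \eqref{goal}. Recall that $N_{j+1}\le(\frac13+o(1))N_j$, so $15N_{j+3}\le N_j$. We may assume that $v$ is constant or tends to infinity.

{\it Let $v\to\infty$.} Let $a\le b$ be the two smallest of the fifteen distances. By Lemma~\ref{six}, $a\ge a_1$ and $a+2b\ge v$. We are done if $a\ge a_1+3$ or $N_{a_1}=0$. So assume that $a\le a_1+2$ and $a_1\le r+1$. The latter gives $r\ge(k-3)/7$. Then $v-3a\ge\min\{v-9,2r-8\}\to\infty$, so $b-a\to\infty$ and $\Sigma\le(1+o(1))N_a$. This proves \eqref{goal} unless $a=a_1$.

If $a=a_1$, then $b\ge a_2$, and we are done if $b\ge a_2+3$. Otherwise $b\le(v-a)/2+3<v-a$, so the two pairs are disjoint by Lemma~\ref{six}(b). In Lemma~\ref{six}(c) we have $e\ge r+(v-a)/2-3\ge r+2$. Hence $\Sigma\le N_a+N_b\le N_{a_1}+N_{a_2}$.

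{\it Let $v$ be constant.} Then $q=1/3$, $a_1=1$ and $a_2=\max\{1,\lfloor v/2\rfloor\}$. If \eqref{goal} fails, then
\begin{equation}\label{lim}
\lim\Sigma/N_0\ge q+q^{a_2}.
\end{equation}
Clusters have at most three members by \eqref{deg}. Suppose that at most one cluster has several members. By \eqref{lim} it has three. Let $a\le b$ be its two smallest distances, so that $\lim\Sigma/N_0\le q^a+2q^b$. If $a\ge2$, this is at most $q$. If $a=1$, then $b\ge a_2+1$ by Lemma~\ref{six}(b), and it is at most $q+\frac23q^{a_2}$. Both contradict \eqref{lim}.

So there are two disjoint pairs with bounded distances $a\le b$. By Lemma~\ref{six}(c), $\lim\Sigma/N_0=q^a+q^b$ and $a+2b\ge v$. Together with \eqref{lim}, this gives $a=1$ and $b=a_2$. Thus $e=a_3=r+v-1-a_2\ge r-1$, and so $N_{e+1}=O(N_e/k)$. Lemma~\ref{six}(c) now gives \eqref{goal}. This proves (iv) and completes the proof of Theorem~\ref{main}.\qed

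\end{document}
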